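# Equivalence of dynamical ensembles and the irreversible limit of the Gaussian Navier Stokes equations

Claude

*Autonomous unpublished manuscript*

*Abstract: the cut-off is removed from the reversible, constant enstrophy, Navier Stokes equation. The limit is an irreversible Navier Stokes equation whose viscosity is non negative and acts only when the enstrophy is at its threshold. With a vanishingly small noise this is proved in dimensions 2 and 3, for motions and for stationary states, for every smooth force and every Reynolds number. In dimension 2 and for generic forces the motions converge without noise, and every limiting stationary state is a mixture of an irreversible state and a time reversed one.*

*Keywords:* Nonequilibrium ensembles, Gaussian thermostat, Irreversibility, Navier–Stokes equation

In [G1] Gallavotti, developing an idea of [SJ], replaced the viscosity in the Navier Stokes (NS) equation by a multiplier that keeps the enstrophy constant. He conjectured that the resulting reversible equation (GNS) has the same statistics as NS at large Reynolds number. He worked with a momentum cut-off $K$, and left open whether the truncated motions converge to a solution of GNS as $K\to\infty$.

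The conjecture was later restated for $K\to\infty$ at fixed Reynolds number, [G2], and tested numerically, [JC], [M]. The rigorous results on this limit that I know, reviewed in [G3], are a bound on the multiplier and a regularity theorem which *assumes* that the multiplier stays above a positive constant. The obstacle is its sign, which reversibility leaves free, although negative values become very rare in well resolved simulations, [M].

The aim here is to identify the irreversible equation to which GNS is equivalent. The mechanism is the following. A negative viscosity amplifies the modes near the cut-off, which store enstrophy at almost no cost in energy. As soon as they are excited the multiplier drops to nearly zero, so that the large scales see an ideal fluid. A related accumulation at the cut-off was observed, for the constant energy thermostat, in [S].

We suppose that:

(1) the fluid fills the torus of side $2\pi$ in dimension $d=2$ or $3$;

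(2) the force $g$ is smooth and time independent, and all fields have zero divergence and zero mean;

(3) the enstrophy has a given value $D>0$.

Let $H$ be the $L^2$ space of such fields, with norm $|u|$. Set $A=-\Delta$, $\|u\|_m=|A^{m/2}u|$ and $\|u\|=\|u\|_1$. Let $B(u,v)$ be the projection of $u\cdot\nabla v$ on $H$, let $B(u)=B(u,u)$, and let $P_K$ project on the modes $|k|\le K$. The truncated GNS equation is

$$\dot u+P_KB(u)+\alpha(u)Au=P_Kg,\qquad u\in\Sigma_K=\{u\in P_KH:\|u\|^2=D\},\tag{1.1}$$

$$\alpha(u)=\frac{W(u)}{|Au|^2},\qquad W(u)=(g-B(u),Au)=(Ag,u)-\int\partial_lu_j\,\partial_ju_i\,\partial_lu_i\,dx.\tag{1.2}$$

The cubic term vanishes if $d=2$. (The denominator is the one required by conservation of enstrophy, as in [M]; it is misprinted in [G1].) The *entropy production* $\sigma$ is the phase space contraction rate of (1.1). We call $\Lambda_K\asymp K^{d+2}$ the trace of $A$ on $P_KH$.

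The limiting equation has as unknowns a field $u$, continuous in time with values in $H$, and a bounded function $a(t)$:

$$\dot u+B(u)+a(t)Au=g,\tag{1.3}$$

$$\|u\|^2\le D,\qquad a\ge0,\qquad a\,(D-\|u\|^2)=0.\tag{1.4}$$

We call (1.3), (1.4) the *threshold* NS equation, or TNS. Its friction is the normal cone to a convex set, as in [Mo]. Such a term was added to the viscous NS equation, as a feedback control, in [BS].

A solution is *regular* if it is bounded in $H^3$. Lemma 2 gives a unique regular solution for $H^3$ data, global in time if $d=2$. On it the derivative $2(W-a|Au|^2)$ of the enstrophy vanishes a.e. where $\|u\|^2=D$. So $a=\alpha(u)$ there, and $a=0$ elsewhere. TNS is irreversible: if $g=(\sin x_2,0)$, all data proportional to $g$ reach the same steady flow in finite time.

The time reverse of a stationary state of (1.1) is again stationary, so no direction of time can hold for all of them. One way to select states is to add a weak noise. In the *kicked* GNS equation, at each multiple of the time $K^{-2}$, we replace

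$$u\ \to\ \sqrt D\,\frac{u+\varepsilon\xi}{\|u+\varepsilon\xi\|},\qquad \varepsilon\le K^{-4},\quad \log\varepsilon^{-1}=o(K^2),\tag{1.5}$$

with independent $\xi$ uniform in $\{\xi\in P_KH:\|\xi\|\le1\}$. The kicks conserve the enstrophy and prefer no direction of time. They may be as small as $\varepsilon=e^{-K}$.

A *stationary state* will be a time translation invariant law of the process $(u,\alpha(u))$, or of $(u,a)$ for TNS. With kicks, the time origin is taken uniform in a period. Convergence of laws refers to $L^2_{loc}(H)$ for the first component and to the weak-$*$ topology for the second. For stationary states it implies convergence of the averages of all observables continuous on $H$, in particular of the "local" ones, which depend on finitely many modes. Except for the rate (1.6), nothing changes below if $D$ in (1.1) is replaced by $D_K\to D$.

**Theorem 1 ("equivalence of dynamical ensembles").** *Let $d=2,3$, let $g$ and $D$ be arbitrary, and consider the kicked GNS equation.*

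*(a) Let $U$ be a regular TNS solution on $[0,T]$. For any $u^K(0)\in\Sigma_K$, with probability at least $1-e^{-K^d}$,*

$$\sup_{t\le T}|u^K(t)-U(t)|\le C\Big(|u^K(0)-U(0)|+K^{-1}\sqrt{\log\varepsilon^{-1}}\Big).\tag{1.6}$$

*(b) For arbitrary data, the laws of the motions have convergent subsequences as $K\to\infty$, and every limit is carried by global TNS solutions. Likewise stationary states have limits, and each is a stationary state of TNS. Along the convergent subsequence,*

$$\langle\max(-\alpha,0)\rangle_K\to0,\qquad \Lambda_K^{-1}\langle\sigma\rangle_K\to\langle a\rangle=\langle(g,u)\rangle/D.$$

The rate is optimal up to the logarithm, because $|u^K-U|\ge K^{-1}(\sqrt D-\|U\|)$. The last statement accounts for the disappearance of negative viscosities.

In two dimensions the force can do the work of the noise.

**Theorem 2 ("breaking of time reversal").** *Let $d=2$, with no kicks. For $g$ in a dense $G_\delta$ subset of $C^\infty$, and for every $D$:*

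*(a) Let $u_0\in H^3$ lie outside a countable union of compact subsets of $C^\infty$, which depends only on $g$. If $u^K(0)\to u_0$ in $H$, then $u^K$ converges in $H$ to the TNS solution, uniformly on every interval $[0,T]$. The same holds for every $u_0\in H^3$ with $\|u_0\|^2=D$ and $\alpha(u_0)>0$.*

*(b) Every limit of stationary states of (1.1) is a convex combination of a TNS state and the time reverse of a TNS state. If the limit is ergodic and $\langle\sigma\rangle_K\ge0$, as for SRB distributions, [R], then it is a TNS state.*

The question of [G1] on the removal of the cut-off has a negative answer, also for forces with finitely many modes.

**Theorem 3.** *Let $d=2,3$ and let $g$ be arbitrary. Let $u_0$ be smooth, with $\|u_0\|^2=D$ and $\alpha(u_0)<0$. Let $V$ solve the Euler equation with force $g$ and datum $u_0$. Take $T$ such that $V$ is smooth and $0<\|V\|^2<D$ on $(0,T]$.*

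*If $u^K(0)$ is obtained by one kick from the normalized $P_Ku_0$, the solutions of the deterministic equation (1.1) converge to $V$ on $[0,T]$ in probability.*

*If $d=2$ and $u_0$ is outside a countable union of compact subsets of $C^\infty$, this holds for small $T$ with no kick. Moreover the untruncated GNS equation then has no solution starting at $u_0$ with $u(t)\in H^2$ a.e.*

Planar flows are also three dimensional flows, so the convergence proposed in [G1] fails for exactly truncated data in $d=3$ too.

Steady TNS flows with $a>0$ are steady NS flows. This yields a case of the conjecture with *constant* viscosity, in the form of [G2].

**Corollary.** *Let $U\ne0$ be a smooth steady NS flow with viscosity $\nu$, such that $-(B(w,U),w)\le\kappa\|w\|^2$ for all $w$, with $\kappa<\nu/2$. Take stationary states of truncated NS, and stationary states of kicked GNS with the same mean enstrophy. As $K\to\infty$ the two ensembles give the same averages to $\Lambda_K^{-1}\sigma$ and to all observables continuous on $H$.*

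We turn to the proofs. Constants $c,C$ never depend on $K$.

Call *signed motion* a solution of (1.3), with $\|u\|^2\le D$ and $a$ bounded, such that at a.e. time with $a(t)\ne0$

$$u(t)\in H^2,\qquad \|u(t)\|^2=D,\qquad a(t)\text{ lies between }0\text{ and }\alpha(u(t)).$$

The reverse $(-u(-t),-a(-t))$ of a signed motion is a signed motion. A signed motion with $a\ge0$ solves TNS.

**Lemma 1.** *Any sequence of motions $u^K$ with $K\to\infty$, kicked or not, has a subsequence converging in $H$, locally uniformly in time, to a signed motion $(u,a)$. Along it the positive and negative parts $\alpha^\pm(u^K)$ converge weakly-$*$ to $a^\pm$.*

*Proof.* We have $\|\nabla u\|_{L^3}^3\le C\|u\|^{3/2}|Au|^{3/2}$, and $|Au|^2\ge D$ on $\Sigma_K$. Hence, as in [M],

$$|\alpha(u)|\le C|Au|^{-1/2}\le C.\tag{1.7}$$

So $\dot u^K$ is bounded in $H^{-1}$, while the kicks add up to $O(K^{-2})$ per unit time. The ball $\|u\|^2\le D$ is compact in $H$. Along a subsequence, therefore, $u^K\to u$ locally uniformly and $\alpha^\pm(u^K)\rightharpoonup b_\pm$. Then (1.3) holds with $a=b_+-b_-$.

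Fix $t$ and suppose $\alpha(u^K(t))\to\beta\neq0$ along a further subsequence. By (1.7), $u^K(t)$ is bounded in $H^2$, so it converges in $W^{1,3}$. Thus $u(t)\in H^2$, $\|u(t)\|^2=D$ and $W(u^K(t))\to W(u(t))$. Since $|Au(t)|\le\liminf|Au^K(t)|$, the number $\beta$ lies between $0$ and $\alpha(u(t))$.

Let $\hat\alpha$ equal $\alpha$ on the $H^2$ fields of enstrophy $D$, and $0$ elsewhere. Fatou's lemma gives $b_\pm\le\hat\alpha^\pm(u)$. In particular $b_+b_-=0$, so $b_\pm=a^\pm$. ∎

For a *prescribed* bounded $a\ge0$ the viscous term in (1.3) has the good sign, and the classical estimates for the Euler equation apply, [MB, Ch. 3]:

$$\tfrac12\tfrac d{dt}\|u\|_m^2+a\|u\|_{m+1}^2\le C\|\nabla u\|_\infty\|u\|_m^2+\|g\|_m\|u\|_m,\qquad m\ge3.\tag{1.8}$$

If $d=2$ the vorticity $\omega$ obeys the maximum principle, and $\|\nabla u\|_\infty\le C(1+\|\omega\|_\infty)\log(e+\|u\|_3)$. Hence:

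(R1) *If $d=2$, data in $H^m$, $m\ge3$, give a global solution. Its $H^m$ bound on $[0,T]$ depends only on $T,\|u(0)\|_m,\|g\|_m$. It is unique among the solutions bounded in $H^1$ with the same $a$.*

**Lemma 2.** *For $u_0\in H^3$ with $\|u_0\|^2\le D$, TNS has a regular solution on some $[0,T]$, with $T$ arbitrary if $d=2$. A solution $(U,b)$ with $\nabla U\in L^1_tL^\infty_x$ is the only TNS solution with its initial datum.*

*Proof.* Let $(u,a)$ be another solution and $w=u-U$. Since $w$ is bounded in $H^1$ and $\dot w$ in $H^{-1}$,

$$\tfrac12\tfrac d{dt}|w|^2=-(B(w,U),w)-a(Au,w)+b(AU,w).\tag{1.9}$$

By (1.4) the last two terms add up to $-(a+b)(D-(Au,U))\le0$. So $w=0$ by Gronwall's lemma. The energy balance $aD=(g,u)-\frac12\frac d{dt}|u|^2$ gives $a=b$.

For existence, start from $P_Ku_0$ and replace $\alpha$ in (1.1) by $\chi(\|u\|^2)\alpha^+(u)$, where $\chi$ rises linearly from $0$ to $1$ on $[D-1/K,D]$. The enstrophy cannot exceed $D$. The viscosity is non negative, and bounded by (1.7). So (1.8) gives an $H^3$ bound on a time interval independent of $K$. A subsequence converges uniformly in $H^1$, and (1.3), (1.4) pass to the limit. If $d=2$, (R1) allows us to continue indefinitely. ∎

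The sign of $a$ comes from a volume argument in the spirit of the transient fluctuation theorem, [ES]. Negative viscosity expands volumes at a rate of order $K^{d+2}$, while there are only $O(K^d)$ dimensions in which a distribution can be concentrated.

**Lemma 3.** *For the kicked equation, any datum and any $\delta>0$,*

$$\mathrm{Prob}\Big(\min_{0\le s\le t\le T}\int_s^t\alpha\,dt'\le-\delta\Big)\le\exp\big(-cK^{d+2}\delta+C_TK^d\log\varepsilon^{-1}\big).\tag{1.10}$$

*If there is a single kick, at time $0$, the same holds with $s$ fixed at $0$.*

*Proof.* The truncated Euler field has zero divergence, so $\sigma=\Lambda_K\alpha+d\alpha(u)[Au]$. By (1.2), $|dW(u)[v]|\le C|v|+C|Au|^2\|v\|$. Also $\|Au\|\le K^2\sqrt D$ and $(Au,A^2u)\le K^2|Au|^2$. Hence

$$|\sigma-\Lambda_K\alpha|\le CK^2.\tag{1.11}$$

Let $m$ be the uniform probability on the sphere $\Sigma_K$. The flow $S_t$ of (1.1) preserves all the concentric spheres, so $\sigma$ is also the contraction rate of $m$:

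$$\int e^{-\int_0^t\sigma(S_{t'}u)dt'}f(S_tu)\,dm=\int f\,dm.$$

A kick preserves $m$, by rotation invariance. By induction on the kicks, a process with law $m$ just after a kick time $s$ satisfies $E\exp(-\int_s^t\sigma)=1$.

Whatever the past, the law of $u$ just after a kick is at most $((\sqrt D+\varepsilon)/\varepsilon)^n\,m$, where $n=\dim P_KH\le CK^d$. Indeed $u+\varepsilon\xi$ is uniform in a ball of radius $\varepsilon$, contained in the centered ball of radius $\sqrt D+\varepsilon$. So for kick times $s<t$,

$$E\exp\Big(-\int_s^t\sigma\Big)\le\exp(CK^d\log\varepsilon^{-1}).$$

On the event in (1.10), round $s,t$ up to kick times. By (1.7) and (1.11) we get $-\int_s^t\sigma\ge\Lambda_K\delta-C_TK^d$. Apply Markov's inequality and sum over the $O(K^4)$ pairs of times. The case of one kick is the same. ∎

*Proof of Theorem 1.* (a) Write $u=u^K$, $w=u-U$ and $\phi=D-(u,AU)\ge0$. The truncation adds to (1.9) the term $(g-B(u),(1-P_K)U)=O(K^{-2})$. So between kicks

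$$\tfrac12\tfrac d{dt}|w|^2\le C|w|^2+CK^{-2}-\alpha\phi.$$

The kicks change $|w|^2$ and $\phi$ by $O(K^{-2})$ in total. Since $\dot u,Au$ are bounded in $H^{-1}$ and $AU,\dot U$ in $H^1$, the total variation of $\phi$ is at most $C$.

Let $\theta(t)=\int_0^t\alpha$ and $\rho(t)=\max_{s\le t}\theta(s)-\theta(t)$. As $\theta+\rho$ is non decreasing, an integration by parts gives

$$-\int_0^t\phi\,d\theta\le\int_0^t\phi\,d\rho\le C\max_{[0,T]}\rho.$$

By Lemma 3, $\max\rho\le CK^{-2}\log\varepsilon^{-1}$ with the stated probability. Gronwall's lemma gives (1.6).

(b) The paths take values in a compact subset of $H$ and have uniformly bounded variation in $H^{-1}$ on bounded intervals. With (1.7) this makes the laws tight. Realize a convergent subsequence as almost surely convergent, by Skorokhod's theorem.

The limit is a signed motion by Lemma 1. By Lemma 3 and (1.5), almost surely $\int_s^ta\ge0$ for all rational $s<t$. So $a\ge0$, and Lemma 1 gives $\alpha^-(u^K)\rightharpoonup0$. Stationarity passes to the limit. The assertions on averages follow from bounded convergence, (1.11) and the energy balance. ∎

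*Proof of the Corollary.* Let $D=\|U\|^2$, so that $(U,\nu)$ solves TNS. For any TNS solution we have $a(Au,w)\ge0$ and

$$2(AU,w)=\|u\|^2-D-\|w\|^2\le-\|w\|^2.$$

So (1.9) gives $\frac d{dt}|w|^2\le-(\nu-2\kappa)|w|^2$, and $(U,\nu)$ is the only stationary TNS state.

In a stationary state of truncated NS one has $|u|\le|g|/\nu$, and

$$\tfrac12\tfrac d{dt}|w|^2+(\nu-\kappa)\|w\|^2\le(g-B(u),(1-P_K)U)=O(K^{-j})\quad\text{for every }j.$$

Its support therefore tends to $U$ in $H^2$. So its mean enstrophy tends to $D$, and $\Lambda_K^{-1}\langle\sigma\rangle\to\alpha(U)=\nu$. Now apply Theorem 1(b). ∎

To prove Theorem 2 let $d=2$, so that $W(u)=(Ag,u)$. We show that for generic $g$ the viscosity of a signed motion cannot pass from positive to negative values. This is a nonlinear relative of the unsolvable equations of Lewy and Mizohata, [Le], [Mi]. As in [Le], the force is found by Baire's theorem.

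We need one more standard fact about (1.3) with prescribed $a\ge0$.

(R2) *Let $u(0)\in H^3$ and $a\ge c>0$ on $[0,h]$. On $[h,T]$ each norm $\|u\|_m$ is bounded in terms of $m,c,h,T,\|u(0)\|_3,\|g\|_m$. If $g$ is a trigonometric polynomial, $u(t)$ is real analytic for $t\in[h,T]$.*

The bounds follow from (1.8) by induction on $m$. Analyticity follows by the method of [FT], [LO]. For $0\le\tau(t)\le1$, let $X$ and $Y$ be the $H^3$ and $H^{7/2}$ norms of $e^{\tau A^{1/2}}u$. The commutator estimate of [LO] gives

$$X\dot X+(a-\dot\tau-C\tau X)Y^2\le C(1+\|u\|_3^2)X.$$

While the bracket on the left is non negative, $X$ stays below a constant $X_*$. It remains non negative if $\tau=\gamma t$ on $[0,h]$, with $\gamma$ small, and $\dot\tau=-CX_*\tau$ afterwards.

Call *history of order $n$* a solution of (1.3) on $[0,n]$, with no constraint on the enstrophy, such that

$$\|u(0)\|_4\le n,\qquad 0\le a\le n|W(u)|,\qquad a\ge1/n\ \text{ on }[0,1/n].$$

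Let $\mathcal R_n(g)$ be the set of the values $u(t)$, $1/n\le t\le n$, of these histories. Let $\mathcal R(g)=\bigcup_n\mathcal R_n(g)$. A history can be prolonged with $a=0$, so the sets increase with $n$. From (R1), (R2) and the weak-$*$ compactness of the viscosities we get:

(R3) *If $g_j\to g$ in $C^\infty$ and $v_j\in\mathcal R_n(g_j)$, a subsequence of $v_j$ converges in $C^\infty$ to a point of $\mathcal R_n(g)$. In particular $\mathcal R_n(g)$ is compact.*

**Lemma 4.** *If a signed motion on $[s,t]$ has $a\ge0$ and $\int_s^ta>0$, then $u(t)\in\mathcal R(g)$.*

*Proof.* There is $t_0<t$ with $u(t_0)\in H^2$, $\|u(t_0)\|^2=D$ and $W(u(t_0))>0$. Solve (1.1) from the normalized $P_Ku(t_0)$. For a time independent of $K$ we have $W(u^K)\ge c$. During that time $y=|Au^K|^2\ge D$ satisfies

$$\tfrac12\dot y+\frac Wy\|u^K\|_3^2\le C\|u^K\|_3\,y+C\sqrt y,\qquad\text{hence}\qquad \dot y+\frac cy\|u^K\|_3^2\le Cy^3.$$

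So on some $[t_0,t_0+h]$ both $y$ and $\int\|u^K\|_3^2$ are bounded, and $\alpha\ge c$.

By Lemma 1 a limit is a TNS solution in $L^2_tH^3$, with viscosity at least $c$. By Lemma 2 it is $(u,a)$. By (R1) and (R2), $u(t_0+h/2)$ is smooth. Finally $a\le|W(u)|/D$. So, for large $n$, the motion on $[t_0+h/2,t]$ is the beginning of a history of order $n$. ∎

The sign of $a$ is that of $W(u)$, which might oscillate infinitely often. To control it we compare with a smooth solution $V$ of the forced Euler equation. Both histories and signed motions satisfy $|aAu|\le C|W(u)|\le C|W(V)|+C|u-V|$. So (1.9) gives, in both directions of time,

$$\Big|\tfrac d{dt}|u-V|\Big|\le C|u-V|+C|W(V)|.\tag{1.12}$$

Call a smooth field $v$ *flat* if $W(V(t))$ vanishes to infinite order at $t=0$ when $V(0)=v$. Each derivative at $t=0$ is a continuous function of $(v,g)\in C^\infty\times C^\infty$, so flatness is a closed condition.

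**Lemma 5.** *The forces for which $\mathcal R_n(g)$ contains a flat field form a closed nowhere dense set.*

*Proof.* The set is closed by (R3). We show that it contains no trigonometric polynomial $g$. For such a force and a history $u$, let $Z$ be the closed set of the $t\in[1/n,n]$ at which $u(t)$ is flat.

Let $t\in Z$. The field $u(t)$ is analytic by (R2). So the Euler solution $V$ through it is analytic in time near $t$, by the abstract Cauchy–Kowalewski theorem, [N]. Then $W(V)$ vanishes identically near $t$, and (1.12) gives $u=V$ near $t$. Thus $Z$ is also open in $[1/n,n]$.

But $|W(u(1/n))|\ge n^{-2}$, so $1/n\notin Z$. Hence $Z$ is empty. ∎

**Lemma 6.** *The forces for which some $v$ with $W(v)=0$ has both $v$ and $-v$ in $\mathcal R_n(g)$ form a closed nowhere dense set.*

*Proof.* The set is closed by (R3). We add to the force a small positive spike of vorticity. It will leave a positive spike in the vorticity of both $v$ and $-v$, which is absurd.

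Fix a smooth $g_0$ and an integer $m\ge4$. Let $F(x)=\varphi(x/r)$, where $0\le\varphi\le1$ is smooth, equals $1$ for $|x|\le1$ and vanishes for $|x|\ge2$. Its mean is $\bar F=O(r^2)$. Define $g$ by

$$\operatorname{curl}(g-g_0)=r^m(F-\bar F).$$

Then $\|g-g_0\|_m=O(r^2)$. As $m$ is arbitrary, it suffices to show that $g$ is not in the set for small $r$. Constants may now depend on $n,m,g_0$, but not on $r$ or on the history.

Let $(u,a)$ be a history for $g$ with $u(T)=v$, $T\ge1/n$ and $W(v)=0$. Let $U$ solve (1.3) with the same datum and the same $a$, but with force $g_0$, and put $\zeta=\operatorname{curl}U$. By (R1), $u,\nabla u,\nabla\zeta$ are uniformly bounded. By (R2), $\zeta(T)$ is bounded in every Sobolev norm. The function $w=\operatorname{curl}(u-U)$ solves

$$\partial_tw+u\cdot\nabla w-a\Delta w=r^m(F-\bar F)-(u-U)\cdot\nabla\zeta,\qquad w(0)=0.$$

Let $\Pi_{s,t}$ be the propagator of the left side from time $s$ to time $t$. It has the representation $\Pi_{s,t}f(x)=E f(Y(x))$, see [CI]. Here $Y$ is the backward flow of $u$, perturbed by an additive Brownian noise of variance $2\int_s^ta$ which is the same for all $x$. Each realization of $Y$ preserves area and is bi-Lipschitz with a uniform constant.

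Set $If(x)=\int f(y)\,\mathrm{dist}(x,y)^{-1}dy$. The change of variables $y=Y(x')$ gives

$$\Pi_{s,t}\,If\le C\,I\,\Pi_{s,t}f\qquad\text{for }f\ge0.\tag{1.13}$$

Let $G(t)=\int_0^t\Pi_{s,t}F\,ds\ge0$. We claim that

$$\|G(T)\|_{L^1}\le Cr^2,\qquad G(T,0)\ge cr.\tag{1.14}$$

The first bound holds because $\Pi$ preserves integrals. For the second, $W(v)=0$ implies $a(s)\le n|W(u(s))|\le C(T-s)$. So for $T-s\le cr$ the backward path from $x=0$ ends within distance $r$ of $0$ with probability at least $1/2$. At those times $\Pi_{s,T}F(0)\ge1/2$, which proves the claim.

Let $z=r^{-m}w-G$. The Biot–Savart law gives the pointwise bound $|u-U|\le CI|w|$. Hence, pointwise in $x$,

$$|z(t)|\le Cr^2+C\int_0^t\Pi_{s,t}I\big(G(s)+|z(s)|\big)\,ds.$$

Apply $\Pi_{t,T}$, and use (1.13) and $\Pi_{s,T}G(s)\le G(T)$. For $Z(t)=\Pi_{t,T}|z(t)|$ this gives

$$Z(t)\le Cr^2+C\int_0^tI\big(G(T)+Z(s)\big)\,ds.$$

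Now $\|If\|_\infty\le C\|f\|_{L^1}^{1/2}\|f\|_\infty^{1/2}\le C\|f\|_\infty$. Gronwall's lemma yields

$$\|z(T)\|_\infty\le Cr^2+Cr\|G(T)\|_\infty^{1/2}.\tag{1.15}$$

We have obtained $\operatorname{curl}v=\zeta(T)+r^m(G(T)+z(T))$. If also $-v\in\mathcal R_n(g)$, there is a second decomposition of this kind, for $-\operatorname{curl}v$. Add the two.

Let $Q$ be the sum of the two functions $G(T)$, and let $M=\|Q\|_\infty$. Let $q$ be $-r^{-m}$ times the sum of the two functions $\zeta(T)$. By positivity, (1.14) and (1.15),

$$M\ge cr,\qquad \|Q\|_{L^1}\le Cr^2,\qquad \|Q-q\|_\infty\le Cr^{1/2}M.$$

Let $J$ be a smooth Fourier cut-off at frequency $r^{-1/4}$. It is uniformly bounded on $L^\infty$, and $\|JQ\|_\infty\le Cr^{-1/2}\|Q\|_{L^1}\le Cr^{3/2}$. Since $r^mq$ is bounded in every Sobolev norm, $\|(1-J)q\|_\infty\le Cr^2$. Therefore

$$M\le\|JQ\|_\infty+\|(1-J)(Q-q)\|_\infty+\|(1-J)q\|_\infty\le Cr^{1/2}M,$$

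which is impossible for small $r$. ∎

*Proof of Theorem 2.* Take $g$ outside the sets of Lemmas 5 and 6, for all $n$. These forces form a dense $G_\delta$. We claim that *once a signed motion has had $a>0$ on a set of positive measure, it has $a\ge0$ at almost all later times.*

Choose $[s_0,s_1]$ on which $W(u)>0$ and $\int a>0$. Let $t_1$ be the supremum of the $t$ such that $a\ge0$ a.e. on $[s_0,t]$. Suppose that the motion continues beyond $t_1$.

By Lemma 4, $u(t_1)\in\mathcal R(g)$, so it is not flat. The Euler solution through it satisfies $W(V(t_1+s))=\beta s^p+O(s^{p+1})$ for some $p\ge0$ and $\beta\ne0$. By (1.12), $|u-V|=O(s^{p+1})$, so $W(u)$ has the same expansion. Thus $W(u)$ has a constant sign on some $(t_1,t_1+h]$. By the definition of $t_1$ the sign is negative, and $\int_{t_1}^{t_1+h}a<0$.

Let $t_2$ be the last zero of $W(u)$ in $[s_1,t_1]$. Then $a\ge0$ on $[s_0,t_2]$ and $a\le0$ on $[t_2,t_1+h]$, with non zero integrals. Apply Lemma 4 to the motion on the first interval and to its reverse on the second. We get $\pm u(t_2)\in\mathcal R(g)$ with $W(u(t_2))=0$. This contradicts the choice of $g$ and proves the claim.

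(a) By Lemmas 1 and 2 it suffices to show that every signed motion starting at $u_0$ has $a\ge0$. By the claim, $a\le0$ up to some time $t_*\in[0,\infty]$ and $a\ge0$ afterwards. If $a<0$ on a set of positive measure, Lemma 4 applied to the reverse motion gives $u_0\in-\mathcal R(g)$. This is the exceptional set, and it is a countable union of compact sets by (R3).

If instead $\|u_0\|^2=D$ and $\alpha(u_0)>0$, then $W(u)>0$ and $a\ge0$ near $t=0$. Moreover $a$ cannot vanish a.e. near $t=0$, since the Euler solution has enstrophy larger than $D$ there. So the claim applies from the start.

(b) As in Theorem 1(b), the limit is a stationary law on signed motions defined for all times. By Poincaré recurrence, almost every motion with $a>0$ on a set of positive measure has this property arbitrarily far in the past. By the claim it has $a\ge0$ at almost all times. The remaining motions have $a\le0$, and are reverses of TNS solutions.

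The two events are invariant, which gives the decomposition. An ergodic limit is carried by one of them. If $\langle\sigma\rangle_K\ge0$ then $\langle a\rangle\ge0$ by (1.11), so $a\ge0$ in either case. ∎

*Proof of Theorem 3.* By Lemmas 1 and 3, every limit in law is carried by signed motions starting at $u_0$ with $\theta(t)=\int_0^ta\ge0$ for all $t$. We show that such a motion equals $V$. Put

$$w=u-V,\qquad \delta=D-\|V\|^2,\qquad \psi=-(w,AV),\qquad \Gamma=|AV|^2\ge c.$$

Where $a\ne0$ we have $(Au,w)=\delta+\psi$. Since $V$ is smooth and $a$ is bounded,

$$\tfrac12\tfrac d{dt}|w|^2\le C|w|^2-a(\delta+\psi),\qquad \dot\psi=a\Gamma+O(|w|).$$

In particular $\theta,\delta,\psi$ are $O(t)$, and then so is $|w|$. The function

$$\Phi=\tfrac12|w|^2+\frac{\psi^2}{2\Gamma}+\theta\delta$$

is thus $O(t^2)$, is a sum of non negative terms, and satisfies $\dot\Phi\le C|w|^2+\theta\dot\delta$.

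As $\dot\delta(0)=-2W(u_0)>0$, we have $\dot\delta\le(t^{-1}+C)\delta$ on $(0,T]$. So $t^{-1}e^{-Ct}\Phi$ is non increasing, and it tends to $0$ as $t\to0$. Hence $\Phi=0$ and $u=V$.

Finally let $d=2$ and $u_0\notin-\mathcal R(g)$. Every signed motion from $u_0$ has $W(u)<0$, and so $a\le0$, on a fixed initial interval. By Lemma 4 applied to its reverse, $a=0$ there, and $u=V$. Lemma 1 gives the convergence. A solution of the untruncated GNS equation would be a signed motion with $a=\alpha(u)<0$ on that interval, so it does not exist. ∎

These results give an exact form of the thesis of [G1], that a reversible thermostat and an irreversible friction can describe the same fluid. The friction is that of TNS. Equivalence with a *constant* viscosity is proved only in the case of the Corollary. In general a TNS state lives in $\|u\|^2\le D$, so it can coincide exactly with an NS state of mean enstrophy $D$ only if the enstrophy does not fluctuate in the latter.

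Three questions are not settled here: whether TNS and NS approach each other as the Reynolds number tends to infinity; whether Theorem 2 holds in $d=3$, or for forces with finitely many modes; and whether a non ergodic limit of SRB distributions can contain a time reversed component.
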